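# Recognizing perfect, Artemis and Grenoble graphs in $O(n^{5.2})$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maffray and Trotignon gave recognition algorithms, running in time $O(n^9)$ and $O(n^{20})$, for two classes of perfect graphs introduced by Everett and Reed. We recognize both classes deterministically in time $O(n^{5.2})$, or $O(n^6)$ without fast matrix multiplication. We obtain the same bounds for recognizing perfect graphs, where the best previous bound was $O(n^7)$. We also settle the three open entries in Maffray and Trotignon's complexity table.

## 1. Previous work and new results

A *prism* consists of two disjoint triangles joined by three disjoint paths, its *rungs*, with no other edges. It is *odd* or *even* if all three rungs have that parity.

- The class $\mathcal A$ of *Artemis graphs* consists of the graphs with no induced odd hole, antihole of length at least 5, or prism.
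- The class $\mathcal A'$ of *Grenoble graphs* is defined in the same way, except that among prisms only the odd ones are excluded.

Everett and Reed conjectured that $\mathcal A'$ is the class of perfectly contractile graphs. A *$K_4$-configuration* is the line graph of a bipartite subdivision of $K_4$.

Maffray and Trotignon [1] recognize $\mathcal A$ in time $O(n^9)$ and $\mathcal A'$ in time $O(n^{20})$. For $\mathcal A$, the bottleneck is the $O(n^9)$ perfect graph recognition algorithm of Chudnovsky, Cornuéjols, Liu, Seymour and Vušković [2]. Building on the odd hole algorithm of Chudnovsky, Scott, Seymour and Spirkl [3], this was improved to $O(n^8)$ by Lai, Lu and Thorup [4], and to $O(n^7)$ by Chiu, Lai and Lu [5]. For $\mathcal A'$, the bottleneck is odd prism detection, and I know of no improvement on [1].

| Problem | Best previous bound | This paper |
|---|---|---|
| Recognizing $\mathcal A'$ | $O(n^{20})$ [1] | $O(n^{5.2})$ |
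| Recognizing $\mathcal A$ | $O(n^7)$ [1, 5] | $O(n^{5.2})$ |
| Recognizing perfect graphs | $O(n^7)$ [5] | $O(n^{5.2})$ |
| Odd prism or $K_4$-configuration detection, given no odd hole | $O(n^{20})$ [1] | $O(n+m^{5/2})$ |

Here $n$ and $m$ are the numbers of vertices and edges. Let $\mu\ge4$ be the exponent of multiplying an $n^3\times n$ Boolean matrix by an $n\times n$ one.

**Theorem 1.** Each of $\mathcal A$, $\mathcal A'$ and the class of perfect graphs can be recognized deterministically in time $n^{1+\mu+o(1)}$, and in time $O(n^6)$ without fast matrix multiplication.

Le Gall and Urrutia [7] proved $\mu\le4.199712$, which gives $O(n^{5.2})$. The bound $\mu\le4+\frac1{12}$ in Uznański's recent preprint [8] gives $O(n^{5.084})$.

**Theorem 2.** Given a graph with no odd hole, one can decide in time $O(n+m^{5/2})$ whether it contains an odd prism, and whether it contains a $K_4$-configuration.

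**Theorem 3.** For graphs with no pyramid, detecting an odd prism, detecting an even prism, and detecting a $K_4$-configuration are each NP-complete.

The three problems in Theorem 3 were left open in [1].

**Method and credit.** We combine two known ideas: choosing a longest gap [3], and taking anticomponents of common neighbourhoods [2]. A parity lemma (Lemma 6) shows that a longest gap of an anticomponent is short enough to be useful. Three guessed vertices then determine the anticomponent, and the remaining searches can be batched into matrix products.

Lemma 6 extends the amenability theorem of [2], and our Steps 2 and 3 adapt the configurations T3 and T2 of that paper. Its parity count follows the inductive proof of the Roussel–Rubio lemma in [11]. Section 6 draws on the hyperprisms of [6] and on the rung exchange in [1, Lemma 7.2].

## 2. Terminology and quoted results

Paths are induced, and "contains" means "contains as an induced subgraph". We write $\|P\|$ for the length of a path or hole, and $P^*$ for the interior of a path. The set of vertices with a neighbour in $S$ is $N(S)$, and $N[S]=S\cup N(S)$.

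A vertex is *$X$-complete* if it is adjacent to every vertex of $X$. An edge is $X$-complete if both its ends are. Two sets are *anticomplete* if no edge joins them. *Anticonnected sets*, *anticomponents* and *antipaths* are the nonempty connected sets, components and paths of the complement $\overline G$.

A graph is *Berge* if neither it nor its complement has an odd hole. By [6], the Berge graphs are exactly the perfect graphs.

A *pyramid* consists of a triangle and three paths from an *apex* to the vertices of the triangle. The paths meet only at the apex, at most one has length 1, and there are no other edges.

A *jewel* $(v_1,\dots,v_5)$ consists of a cycle $v_1v_2v_3v_4v_5$ in which $v_1v_3$, $v_2v_4$, $v_1v_4$ are nonedges, together with a path from $v_1$ to $v_4$ whose interior avoids $N[\{v_2,v_3,v_5\}]$. Every pyramid and every jewel contains an odd hole.

Let $C$ be a shortest odd hole. A vertex is *major* if its neighbours in $C$ do not lie in a three-vertex path of $C$. Let $M(C)$ be the set of major vertices. An edge of $C$ is *heavy* if every major vertex is adjacent to at least one of its ends.

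**Fact A** ([2, 4.1]; see also [5, Lemma 2.6]). Suppose $G$ has no pyramid or jewel, and $C$ is a shortest odd hole with $M(C)=\emptyset$. Then every subpath of $C$ of length less than $\|C\|/2$ is a shortest path in $G$. Replacing it by any shortest path with the same ends gives a shortest odd hole with no major vertex.

Applying Fact A repeatedly in $G-M(C)$ gives the form we use.

**Replacement rule.** Suppose $G$ has no pyramid or jewel, and $C$ is a shortest odd hole. Take edge-disjoint subpaths of $C$, each of length less than $\|C\|/2$. Replace each by a path that has the same ends, is no longer, and avoids $M(C)$. Then the lengths are unchanged and the result is a shortest odd hole.

**Fact B** ([3, 3.2 and 3.3]). Suppose $G$ has no pyramid or jewel, and no shortest odd hole has a heavy edge. Let $C$ be a shortest odd hole. Then every major vertex has at least four neighbours in $C$. Also, every path with interior in $C$ between two nonadjacent major vertices is even.

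**Fact C** (consequences of the Roussel–Rubio lemma [10]; see [6, 2.1, 2.2 and 2.10]). Let $G$ be Berge and $Y$ anticonnected. Let $p_1,\dots,p_k$ be the vertices, in order, of a path or hole of $G-Y$, where $k\ge4$ is even. Suppose $p_1$ and $p_k$ are its only $Y$-complete vertices.

1. If it is a path, every $Y$-complete vertex has a neighbour in $\{p_2,\dots,p_{k-1}\}$.
2. If $k\ge6$, some vertex of $Y$ has no neighbour in $\{p_2,\dots,p_{k-2}\}$. (This vertex is a hat or one vertex of a leap.)

**Fact D** ([4, Theorem 1.3]). Pyramids can be detected in time $\tilde O(n^5)$.

**Fact E** (Nogler, Totschnig and Vassilevska Williams [9]). Given $k$ vertex subsets of $G$, the components of all $k$ induced subgraphs can be computed deterministically, within polylogarithmic factors of the time for a $k\times n$ by $n\times n$ Boolean matrix product.

### Batching

A *query* takes a set $S\subseteq V(G)$ and returns one of: $N(S)$ in $G$, $N(S)$ in $\overline G$, or the components of $G[S]$. One query takes time $O(n^2)$. A batch of $O(n^3)$ queries takes time $n^{\mu+o(1)}$, by multiplication with an adjacency matrix or by Fact E.

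Call a computation *light* if it consists of $O(n^3)$ independent tasks, each using $\tilde O(n)$ queries and $\tilde O(n^2)$ further time. Run the tasks together, answering the next query of every task in one batch. A light computation then takes time $n^{1+\mu+o(1)}$.

## 3. Preliminary tests

We describe a procedure with five steps. It rejects only graphs that are not Berge, and it rejects every graph with an odd hole. Running it on both $G$ and $\overline G$ therefore decides whether $G$ is perfect.

### Step 1: standard obstructions

Reject if $G$ contains a 5-hole or a pyramid, or if $G$ or $\overline G$ contains a jewel.

The first two tests take time $\tilde O(n^5)$, by enumeration and Fact D. For jewels, use one task for each choice of $(v_2,v_3,v_5)$. For each component $D$ of $G-N[\{v_2,v_3,v_5\}]$, look for a nonedge between
$$(N(D)\cap N(v_2)\cap N(v_5))\setminus N[v_3]\quad\text{and}\quad (N(D)\cap N(v_3)\cap N(v_5))\setminus N[v_2].$$
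This uses two queries per component, so it is light.

### Step 2: twists

A *twist* consists of a 4-hole $a\,b\,u\,v$, a further vertex $p$, an anticonnected set $Z$, and a path $R$ from $u$ to $p$, such that:

- $p$ is adjacent to $v$, and not to $b$ or $u$;
- $a,b,p$ are $Z$-complete, and $u,v$ are not;
- $R^*$ avoids $N[a]\cup N[b]$;
- any $Z$-complete vertex of $R^*$ is adjacent to $u$ and not to $p$.

Reject if $G$ has a twist.

**Lemma 4.** A Berge graph has no twist, and detecting twists is light.

*Proof.* Suppose a Berge graph has a twist, and let $q$ be the neighbour of $u$ on $R$.

We first show that the path $b\,u\,R\,p$ is even. If $q$ is not $Z$-complete, this follows from Fact C(1), since $a$ has no neighbour in its interior. If $q$ is $Z$-complete, the same argument shows that the subpath from $q$ to $p$ is even, which suffices. Thus $b\,u\,R\,p$ has even length at least 4.

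The set $Y=Z\cup\{v\}$ is anticonnected, and $a,p$ are $Y$-complete. If $q$ were $Y$-complete, the path $a\,b\,u\,q$ and the vertex $p$ would contradict Fact C(1). So $a$ and $p$ are the only $Y$-complete vertices of the path or hole $a\,b\,u\,R\,p$. By Fact C(2), some vertex of $Y$ is adjacent to neither $b$ nor $u$. But $Z\subseteq N(b)$ and $v\in N(u)$, a contradiction.

For detection, note that a twist remains a twist when $Z$ is enlarged to an anticomponent of $N(a)\cap N(b)\cap N(p)$. Use one task for each $(a,b,p)$ with $ab$ an edge and $p\notin N[b]$. Put $O=V(G)\setminus(N[a]\cup N[b])$.

For each such anticomponent $Z$, consider the graph induced by $p$ and the vertices of $O$ that are not $Z$-complete. Let $K$ be its component containing $p$, and put
$$K^+=(K\setminus\{p\})\cup\big((O\cap N(K))\setminus N[p]\big).$$
A suitable path $R$ from a candidate $u$ exists exactly when $u\in N(K^+)$. So it suffices to look for an edge $uv$, neither end of which is $Z$-complete, with
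$$u\in (N(b)\cap N(K^+))\setminus(N[a]\cup N[p]),\qquad v\in (N(a)\cap N(p))\setminus N[b].$$
This takes $O(1)$ queries for each $Z$. ∎

### Step 3: the antipath test

For each path $a'\,a\,b\,b'$, choose one antipath $a\,x_1\cdots x_k\,b$ with interior in $N(a')\cap N(b')$, if there is one. Since $G$ has no 5-hole, $k\ge2$. Put $Z=\{x_2,\dots,x_k\}$. Reject if there is a path $R$ from $a'$ to $b'$ whose interior avoids $N[a]\cup N[b]$ and contains no $Z$-complete vertex.

This rejection is correct. If $R$ is even, it forms an odd hole with $a$ and $b$. If $R$ is odd, it violates Fact C(1), because $a$ is $Z$-complete.

The test is light. For each $(a',a,b')$, one breadth-first search in the complement supplies the antipaths for all $b$, and each $b$ then needs two queries.

### Step 4: heavy edges

This step is essentially that of [4, 5].

Let $T$ be a tree in $G$ with root $o$, in which each path $T_p$ from $o$ to a vertex $p$ is induced in $G$. Call $p,q$ *independent* if $T_p-o$ and $T_q-o$ are disjoint and anticomplete.

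Pairs containing $o$ are independent. Any other pair $p,q$ is independent exactly when $p,q$ are distinct and nonadjacent, and both pairs $(\mathrm{parent}(p),q)$ and $(p,\mathrm{parent}(q))$ are independent. So all independent pairs can be computed in time $O(n^2)$.

For each edge $uv$ and each $o\notin N[u]\cup N[v]$, build a breadth-first tree from $o$, without continuing the search from vertices of $N(u)\cup N(v)$. Reject if there are independent vertices $c\in N(u)\setminus N[v]$ and $d\in N(v)\setminus N[u]$ of equal depth. In that case $T_c$, $T_d$ and $c\,u\,v\,d$ form an odd hole. The total time is $O(n^5)$.

**Lemma 5.** If $G$ passes Step 1 and a shortest odd hole $C$ has a heavy edge $uv$, then Step 4 rejects.

*Proof.* Let $c\,u\,v\,d$ be a subpath of $C$, and let $o$ be the vertex opposite $uv$. The paths $T_c,T_d$ avoid $M(C)$ and are no longer than the corresponding subpaths of $C$. By the replacement rule, $c$ and $d$ are independent and have equal depth. ∎

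## 4. The parity lemma

In this section $G$ has passed Steps 1–4, so Fact B applies. Let $C$ be a shortest odd hole, of length $L\ge7$, and put $M=M(C)$.

A nonempty set $I$ of vertices of a hole $H$ cuts $H$ into $|I|$ edge-disjoint arcs, called the *sectors* of $I$. If $|I|=1$, the only sector is $H$ itself. A *gap* is a sector of length at least 2. Call $I$ *normal* if it is nonempty and all its gaps are even. Write $I_H(X)$ for the set of $X$-complete vertices of $H$.

**Lemma 6.** Let $X\subseteq M$ be anticonnected. Then $I_H(X)$ is normal in each of the following situations.

- **(i)** $H=C$.
- **(ii)** $H$ is the hole formed by an $X$-complete vertex $y\in M$ and a gap of $I_C(\{y\})$ whose interior contains an $X$-complete edge.

*Proof.* Fix $H$ and write $I(\cdot)=I_H(\cdot)$. In (ii) we have $6\le\|H\|\le L-1$ and $|I(X)|\ge3$.

Both hypotheses pass to anticonnected subsets of $X$. So let $X$ be any inclusion-minimal counterexample for $H$, and put $I=I(X)$.

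For $x\in X$, every gap of $I(\{x\})$ is a path of length at most $L-3$. In (i) this holds because $x$ is major, and in (ii) because $x$ has at least three neighbours in $H$. Such a gap forms with $x$ a hole shorter than $C$, so it is even. Hence $|X|\ge2$.

Let $\Gamma$ be an odd gap of $I$; if $I=\emptyset$, let $\Gamma=H=C$. No edge of $\Gamma$ is $X$-complete. For every anticonnected $X'\subsetneq X$, the arc $\Gamma$ is a union of sectors of the normal set $I(X')$. Therefore
$$\Gamma\text{ has an odd number of }X'\text{-complete edges.}\tag{1}$$

**The set $X$ is not stable.** Suppose it is. By (1) and inclusion–exclusion, the number of edges of $\Gamma$ that are complete to at least one vertex of $X$ is congruent to $2^{|X|}-2$ modulo 2. So it is even.

Each such edge is a sector of $N(X)\cap V(H)$. Since $\Gamma$ is odd, this set has another odd sector $S$. No $x\in X$ is adjacent to both ends of $S$, since $S$ would then be an odd gap of $I(\{x\})$.

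In particular, $S$ contains no $X$-complete vertex, so $S\subseteq C$ in both situations. Adding a neighbour in $X$ at each end of $S$ gives an odd path that contradicts Fact B.

**Choice of two vertices.** The graph $F=\overline G[X]$ is connected and not complete. Choose $u,v\in X$ as follows. If $F$ is 2-connected, take two vertices at distance 2 in $F$. Otherwise, take non-cutvertices in two different end blocks of $F$.

Then $u,v$ are adjacent in $G$, and $X-u$ and $X-v$ are anticonnected. Moreover, either $u,v$ are at distance 2 in $F$, or $X\setminus\{u,v\}$ is anticonnected. Let $\Pi$ be a shortest antipath from $u$ to $v$ in $X$, and put
$$A=I(X-u)\setminus I,\qquad B=I(X-v)\setminus I.$$
Within $X$, vertices of $A$ miss only $u$, and vertices of $B$ miss only $v$.

A *switch* is a sector of $I\cup A\cup B$ with one end in $A$ and the other in $B$. Every other sector is a sector of $I\cup A$ or of $I\cup B$. So it is even, or it is an edge complete to $X-u$ or to $X-v$. By (1), $\Gamma$ has an odd number of edges of each of these two kinds, and no edge of $\Gamma$ is of both kinds. Hence
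$$\Gamma\text{ contains an odd number of odd switches.}\tag{2}$$
In particular, $A$ and $B$ are nonempty.

**Case 1: some $a_1\in A$ and $b_1\in B$ are nonadjacent.**

If $\Pi$ had length 2, it would form a 5-hole with $a_1,b_1$. So $Z=X\setminus\{u,v\}$ is anticonnected.

Suppose a vertex $c\in I(Z)$ lies outside $I\cup A\cup B$. Then $c$ misses both $u$ and $v$, so $(u,a_1,b_1,v,c)$ and $\Pi$ form a jewel in $\overline G$. Thus $I(Z)=I\cup A\cup B$. This set is normal, so every odd switch is an edge.

We claim:
$$\text{if the edge }ab\text{ is a switch, every }z\in I\text{ is adjacent to }a\text{ or }b.\tag{3}$$
Let $a\in A$ and $b\in B$, and suppose $z$ misses both. If $a$ has a non-neighbour $b_2\in B$, then $(a,z,b,v,b_2)$ and the antipath $a\,u\,\Pi\,v$ form a jewel in $\overline G$. By symmetry, this proves (3) whenever one end of the switch has a non-neighbour in the opposite set.

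Otherwise $b_1\,a\,b\,a_1$ is a subpath of $H$, and the case just proved applies to the switches $b_1a$ and $ba_1$. So $z$ is adjacent to $b_1$ and $a_1$, giving $\|H\|=5$. This contradiction proves (3).

By (2), we can fix a switch $ab$ that is an edge, with $a\in A$ and $b\in B$. Let $a'\,a\,b\,b'$ be a subpath of $H$. By (3), $I\subseteq\{a',b'\}$. This excludes (ii), so $H=C$.

Let $P$ be the path $C-\{a,b\}$. By Fact B, each of $u,v$ has a neighbour in $P^*$. Also, $a\,b\,u\,v$ is a 4-hole, and neither $u$ nor $v$ is $Z$-complete. We now find a twist, contrary to Step 2.

*Suppose first that there is an even switch $S$,* from $p\in A$ to $q\in B$. The vertex $p$ has no neighbour in $B$, since that edge together with $S$ would be an odd gap of $I\cup B$. Likewise $q$ has no neighbour in $A$. So $p\notin\{a,b'\}$, $q\notin\{b,a'\}$, and $S\subseteq P$.

If $p=a'$ and $q=b'$, then $S=P$ and $u$ has a neighbour in $S^*$. Otherwise we may assume, by symmetry, that $q\ne b'$. In both cases, the neighbour $r$ of $u$ on $S$ closest to $p$ lies in $P^*$. The path $u\,r\,S\,p$ completes a twist.

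*Suppose instead that all switches are edges.* Then $I\neq\emptyset$, since otherwise the number of switches around $C$ would be even, contrary to (2).

We claim that $ab$ is the only switch. If $I=\{a',b'\}$, this follows from (3) and $L\ge7$. If $|I|=1$, there are at most two switches by (3), and their number is odd by (2).

Consequently the path $P-I$ does not meet both $A$ and $B$. By symmetry, assume it misses $B$. Then $B=\{b\}$, so $a_1\in P-b'$. Choose $p\in A\cap V(P-b')$ and a neighbour $r\in P^*$ of $u$ as close together along $P$ as possible. Then $u\,r\,P\,p$ is a path whose interior lies in $P^*$ and contains no $Z$-complete vertex. It completes a twist.

So Case 1 is impossible.

**Case 2: $A$ is complete to $B$.**

Since $H$ has no 4-cycle, we may assume $A=\{a\}$. By (1), applied to $X-u$, the vertex $a$ has a neighbour $a'\in I$. Hence $B=\{b\}$, where $b$ is the other neighbour of $a$ in $H$. Likewise $b$ has a neighbour $b'\in I$.

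If $z\in I\setminus\{a',b'\}$, then $(a,b',a',b,z)$ and the antipath $a\,u\,\Pi\,v\,b$ form a jewel in $\overline G$. So $I=\{a',b'\}$. This excludes (ii), and again $H=C$.

We have now shown that *every* minimal counterexample $X$ for $C$ has the following property:
$$\begin{gathered}|I(X)|=2,\text{ and there are two vertices }w\in X\text{ for which}\\ X-w\text{ is anticonnected and }|I(X-w)|=3.\end{gathered}\tag{4}$$

The antipath $a\,u\,\Pi\,v\,b$ has interior in $N(a')\cap N(b')$. So Step 3 chose some antipath $a\,x_1\cdots x_k\,b$ for the path $a'\,a\,b\,b'$. Put $X'=\{x_1,\dots,x_k\}$.

Since $a',b'$ are at distance 3 on $C$, we have $X'\subseteq M$. The set $I(X')$ has the odd gap $a'\,a\,b\,b'$, so $X'$ contains a minimal counterexample.

Every proper anticonnected subset of $X'$ omits $x_1$ or $x_k$. It is therefore complete to $a$ or $b$, as well as to $a'$ and $b'$. By (4), $X'$ itself is a minimal counterexample, and its two vertices $w$ must be $x_1$ and $x_k$.

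Hence $I(X'-x_1)=\{a',a,b'\}$. But then the path $C-\{a,b\}$ makes Step 3 reject, a contradiction. ∎

**Corollary 7.** For every anticomponent $X$ of $M$, the set $I_C(X)$ is normal and all its gaps have length at most $L-3$.

*Proof.* Normality is Lemma 6(i). As $L$ is odd, a longer gap would have length $L-1$. Then $I_C(X)$ would consist of the ends of one edge $e$.

Since $e$ is not heavy, some $y\in M$ misses both its ends. So $y\notin X$, and $y$ is $X$-complete. Let $H$ be the hole formed by $y$ and its gap containing $e$.

The set $I_H(X)$ consists of $y$ and the ends of $e$. By Lemma 6(ii), its two gaps are even. So $H$ is an odd hole shorter than $C$, a contradiction. ∎

## 5. Finding the odd hole

### Step 5: gaps

Use one task for each triple $(s,s',X)$, where $s,s'$ are distinct nonadjacent vertices and $X$ is an anticomponent of $W=N(s)\cap N(s')$. There are $O(n^3)$ triples, and they can be listed in time $O(n^4)$.

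Let $D$ be the set of vertices that are neither in $X$ nor $X$-complete. For a path $Q$ from $s$ to $s'$, define
$$G_Q=G-\big(W\cup(N(Q^*)\setminus V(Q))\big).$$

**(a) Short gaps.** Find a shortest path $Q$ from $s$ to $s'$ with interior in $D$, if there is one. Build a breadth-first tree $T$ from $s$ in $G_Q$. Reject if some edge $pq$, whose ends have equal depth at least 2, forms a hole with $T_p$ and $T_q$. Such a hole is odd.

The condition says that $(\mathrm{parent}(p),q)$ and $(p,\mathrm{parent}(q))$ are independent pairs. So part (a) takes time $O(n^2)$.

**(b) Long gaps.** With two breadth-first searches, find for each $b\in D$ shortest paths $P_b$ from $s$ to $b$ and $P'_b$ from $s'$ to $b$, with interiors in $D$. Discard $b$ if either path does not exist.

For each power of two $r\le n$, including $r=1$, partition the remaining vertices into $r$ classes according to $\|P_b\|\bmod r$. Choose a smallest class; it has at most $n/r$ vertices. For each $b$ in that class, reject if both of the following hold:

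- $Q=P_b\cup P'_b$ is an induced even path from $s$ to $s'$;
- the distance from $s$ to $s'$ in $G_Q-Q^*$ is odd and less than $2r$.

In that case, a shortest path in $G_Q-Q^*$ forms an odd hole with $Q$.

Checking $Q$ and computing $G_Q$ take $O(1)$ queries. The distance test takes at most $2r$ queries, one for each breadth-first layer. So each value of $r$ costs $O(n)$ queries and $O(n^2)$ further time, and Step 5 is light.

**Lemma 8.** If $G$ passes Steps 1–4 and has an odd hole, then Step 5 rejects.

*Proof.* Choose a shortest odd hole $C$, an anticomponent $X$ of $M(C)$, and a gap $Q_0$ of $I_C(X)$, with $\|Q_0\|$ maximum over all three choices. Put $L=\|C\|$.

No edge is heavy, so some major vertex misses both ends of an edge. Its anticomponent has a gap of length at least 3. Thus the choice is possible, and Corollary 7 shows that $\|Q_0\|$ is even and $4\le\|Q_0\|\le L-3$.

Let $s,s'$ be the ends of $Q_0$, and let $R$ be the other arc of $C$ between them. Since $s,s'$ are at distance at least 3 on $C$,
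$$X\subseteq W\subseteq M(C).$$
So $X$ is an anticomponent of $W$, and $(s,s',X)$ is one of the tasks. For this task, $Q_0^*\subseteq D$ and $D\cap M(C)=\emptyset$.

We claim that, for any path $Q$ from $s$ to $s'$:
$$\text{if }C'=Q\cup R\text{ is a shortest odd hole, then }G_Q\text{ contains }C'\text{ and avoids }M(C').\tag{5}$$
The first assertion is immediate. For the second, suppose $y\in M(C')$ lies in $G_Q$. Then $y$ has no neighbour in $Q^*$, and it misses $s$ or $s'$. Let $Y$ be the anticomponent of $M(C')$ containing $y$. The set $I_{C'}(Y)$ is nonempty by Corollary 7, and it has a gap properly containing $Q$. Since $\|Q\|=\|Q_0\|$, this contradicts maximality and proves (5).

*Suppose $\|Q_0\|<L/2$.* Let $Q$ be the path found in (a). By the replacement rule, $C'=Q\cup R$ is a shortest odd hole. Let $pq$ be the edge of $C'$ opposite $s$. By (5) and the replacement rule for $C'$, the paths $T_p,T_q$ both have length $(L-1)/2$ and form a hole with $pq$. So (a) rejects.

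*Suppose $\|Q_0\|>L/2$.* Put $h=(L-1)/2$, and let $r$ be the power of two with $r\le\|R\|<2r$. Consider the vertices $b$ of $Q_0$ whose distance $i$ from $s$ along $Q_0$ satisfies
$$\|Q_0\|-h\le i\le h.$$
These are $2h-\|Q_0\|+1=\|R\|$ consecutive vertices of $Q_0^*$.

Each of them divides $Q_0$ into two paths of length less than $L/2$. By the replacement rule, $\|P_b\|=i$ and $P_b\cup P'_b\cup R$ is a shortest odd hole. Since $\|R\|\ge r$, one of these vertices lies in the class chosen for $r$.

Take this $b$ and put $Q=P_b\cup P'_b$. By (5) and the replacement rule, $R$ is a shortest path from $s$ to $s'$ in $G_Q-Q^*$. Its length is odd and less than $2r$, so (b) rejects. ∎

**Running time.** Every part of Steps 1–5 is light or takes time $\tilde O(n^5)$. So perfect graphs can be recognized in time $n^{1+\mu+o(1)}$.

Without matrix multiplication, answer each query directly, and perform each distance test in Step 5(b) by one ordinary breadth-first search. A task has at most $\sum_r n/r\le2n$ distance tests and $O(n)$ other queries. Each task then takes time $O(n^3)$, for a total of $O(n^6)$.

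## 6. Odd prisms

In this section $G$ has no odd hole, and hence no pyramid. We use two facts from [1, Lemmas 6.9 and 7.1]:

- If $R\neq K_4$ is a subdivision of $K_4$ whose line graph has no odd hole, then $R$ is bipartite.
- Every $K_4$-configuration contains an odd prism.

We also use the following standard observation.

**Lemma 9.** Let $xx'$ be an edge of a hole $J$. Let $Q$ be a path disjoint from $J$, from $z$ to $w\ne z$, such that $N(z)\cap V(J)=\{x,x'\}$ and $Q^*$ is anticomplete to $J$. Suppose $w$ has a neighbour in $J-\{x,x'\}$ and at most one neighbour in $\{x,x',z\}$. Then $w$ has exactly two neighbours in $J$, and they are adjacent.

*Proof.* Take the first and last neighbours of $w$ along the long arc of $J$ from $x$ to $x'$. If they coincide, that vertex is the apex of a pyramid with triangle $xx'z$. If they are distinct and not consecutive, $w$ is the apex of such a pyramid. ∎

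Fix a triangle $\Delta=\{a_1,a_2,a_3\}$. Delete $\Delta$ and all vertices with at least two neighbours in $\Delta$, and let $E$ be a component of what remains. A *$(\Delta,E)$-prism* is a prism with triangle $\Delta$ and all other vertices in $E$. Every prism with triangle $\Delta$ is a $(\Delta,E)$-prism for some $E$.

**Lemma 10.** In time linear in the size of $G[E\cup\Delta]$, one can find a $(\Delta,E)$-prism or determine that none exists.

*Proof.* We follow [1, Algorithm 2]. Put $X_i=N(a_i)\cap E$. If such a prism exists, then a vertex of some $X_i$ has neighbours in both other sets, or a component of $E\setminus(X_1\cup X_2\cup X_3)$ has neighbours in all three.

Test these two conditions. If either holds, we obtain a connected set $U\subseteq E$ with exactly one vertex $c_i$ in each $X_i$.

Let $P$ be a shortest path in $U$ from $c_1$ to $c_2$. It avoids $c_3$, since otherwise $c_3$ is the apex of a pyramid. Take a shortest path from $a_3$, through $U$, to a vertex with a neighbour in $P$. Lemma 9, applied to the hole $a_1\,P\,a_2$, shows that these paths and $\Delta$ form a prism. ∎

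Let $K$ be a $(\Delta,E)$-prism, with rungs $P_i$ from $a_i$ to $b_i$. For each $i$, define:

- $J_i$, the hole formed by the other two rungs;
- $T_i$, the component containing $a_i$ of the graph induced by $\{a_i\}\cup(E\setminus N[J_i])$;
- $B_i=(E\cap N(T_i))\setminus T_i$, and $V_i=T_i\cup B_i$.

Then $P_i-b_i\subseteq T_i$ and $b_i\in B_i$. Say that $K$ *splits* if $V_1,V_2,V_3$ are pairwise disjoint and $B_1,B_2,B_3$ are pairwise complete. This can be checked in linear time.

**Lemma 11.** If $G$ has no $K_4$-configuration, then every $(\Delta,E)$-prism splits.

*Proof.* Call a path $Q$ from $a_1$ to $w\ne a_1$ a *probe* for $K$ if $Q-a_1\subseteq E\setminus V(J_1)$, the interior $Q^*$ is anticomplete to $J_1$, and $w$ has a neighbour in $J_1$. The following four claims hold for every $(\Delta,E)$-prism $K$ and every permutation of the indices.

**(a)** *If the end $w$ of a probe $Q$ has a neighbour in $J_1-\Delta$, then its neighbours in $J_1$ are exactly $b_2,b_3$. Consequently $Q,P_2,P_3$ form a prism.*

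By Lemma 9, these neighbours are the ends of an edge $e$. Suppose $e\ne b_2b_3$; by symmetry, $e$ lies in $P_2$. Then $w\notin P_1$. Follow $Q$ from $w$ to the first vertex $f$ with a neighbour in $P_1$. We show that $f$ has exactly two neighbours in $P_1$, and that they are adjacent.

If $f\ne w$, apply Lemma 9 to the hole $P_1\cup P_2$, the edge $e$ and the path $w\,Q\,f$.

If $f=w$, then $a_1$ is not its only neighbour in $P_1$, for otherwise $P_1\cup P_2\cup\{w\}$ is a pyramid with apex $a_1$. Apply Lemma 9 to the hole $P_1\cup P_3$, the edge $a_1a_3$, and the path from $a_2$ along $P_2$ to $w$.

Thus $K$ together with $w\,Q\,f$ is the line graph of a subdivision of $K_4$ other than $K_4$. It is therefore a $K_4$-configuration, a contradiction.

**(b)** *Let $F\subseteq E\setminus V(J_1)$ be connected, with $b_1\in F$ and $F-b_1$ anticomplete to $J_1-\Delta$. Then $F$ is anticomplete to $\{a_2,a_3\}$.*

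Otherwise, take a shortest path in $F$ from $b_1$ to a neighbour of $a_2$ or $a_3$. Its last vertex has exactly one neighbour in $J_1$. This contradicts Lemma 9 for the edge $b_2b_3$.

**(c)** *No connected set $F\subseteq E\setminus N[K-\Delta]$ contains neighbours of two vertices of $\Delta$.*

Take a maximal counterexample $F$. Since $E$ is connected, some $w\in E\setminus(F\cup V(K))$ has neighbours in both $F$ and $K-\Delta$.

If its neighbours in $K-\Delta$ lie on one rung $P_j$, then $F\cup\{w\}\cup V(P_j-a_j)$ contradicts (b).

Otherwise, take a shortest path $Q$ from $w$ to $\Delta$ with interior in $F$, ending at $a_1$, say. It is a probe to which (a) applies. Now $F\cup\{w\}$ contradicts (b) for the prism formed by $Q,P_2,P_3$.

**(d)** *The conclusion of (a) holds for every probe.*

Otherwise, the only neighbour of $w$ in $J_1$ is $a_2$ or $a_3$. By (c), $Q-a_1$ meets $P_1-a_1$ or has a neighbour in it. Their union contradicts (b).

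We now prove that $K$ splits. Let $w_1\in B_1$ and $w_2\in B_2$. For $i=1,2$, choose a path $Q_i$ from $a_i$ to $w_i$ with $Q_i-w_i\subseteq T_i$. By (d), $Q_1,P_2,P_3$ form a prism $K'$, and $w_2$ is adjacent to $b_3$.

Let $w$ be the first vertex of $Q_2$ after $a_2$ with a neighbour in $Q_1\cup P_3$. The path $a_2\,Q_2\,w$ is a probe for $K'$, so $w$ is adjacent to $w_1$ and $b_3$ by (d). Since $T_2$ is anticomplete to $b_3$, we have $w=w_2$. Thus $B_1$ is complete to $B_2$, and in particular they are disjoint.

The vertex $b_3$ is complete to $B_1\cup B_2$ and anticomplete to $T_1\cup T_2$. So these two unions are disjoint.

Finally, suppose $T_1\cap T_2\neq\emptyset$. Follow a path in $T_1$ from a common vertex to $a_1$. It cannot enter $B_2$, so it stays in $T_2\cap E$ until its last step. But $a_1$ has no neighbour in $T_2\cap E$, a contradiction. By symmetry, $K$ splits. ∎

**Lemma 12.** Suppose $K$ splits. Then every $(\Delta,E)$-prism has the same parity as $K$. Moreover, no $K_4$-configuration in $G[E\cup\Delta]$ contains $\Delta$.

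*Proof.* Let $H$ be a hole through $a_ia_j$ with all other vertices in $E$. Follow $H$ from $a_i$, away from $a_j$. Since $a_j$ has no neighbour in $T_i-a_i$, we leave $T_i$ at a vertex of $B_i$. Likewise, starting from $a_j$, we leave $T_j$ at a vertex of $B_j$. These two vertices are adjacent. So $H$ consists of the two segments just followed, and
$$V(H)\subseteq V_i\cup V_j.\tag{6}$$

Let $P_1',P_2',P_3'$ be the rungs of another $(\Delta,E)$-prism. Applying (6) to each pair of rungs gives $P_i'\subseteq V_i$ for all $i$. So $P_1'$ is one of the segments above: its last vertex is in $B_1$ and its other vertices are in $T_1$. Hence $P_1'\cup P_2$ is a hole. This hole is even, so the two prisms have the same parity.

Now suppose $G[E\cup\Delta]$ contains the line graph of a bipartite subdivision of $K_4$, with $\Delta$ corresponding to a branch vertex $r$. Let $f$ be an edge on the subdivided edge between two other branch vertices. For each pair $i\ne j$, some cycle of the subdivision contains the edges $a_i$, $a_j$ and $f$. These cycles give holes of $G$, so (6) yields
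$$f\in(V_1\cup V_2)\cap(V_1\cup V_3)\cap(V_2\cup V_3)=\emptyset,$$
a contradiction. ∎

**Proof of Theorem 2.** For each pair $(\Delta,E)$, find one prism by Lemma 10, if there is one, and test whether it splits.

If one of these prisms fails to split, then $G$ contains a $K_4$-configuration by Lemma 11, and hence also an odd prism.

Suppose they all split. A $K_4$-configuration with a triangle $\Delta$ lies in $G[E\cup\Delta]$ for some $E$, and it contains a $(\Delta,E)$-prism. So Lemma 12 shows that $G$ has no $K_4$-configuration. The same lemma shows that $G$ has an odd prism exactly when one of the prisms found is odd.

After isolated vertices are deleted, each triangle costs $O(m)$ time in total over all its components $E$. There are $O(m^{3/2})$ triangles, and they can be listed in time $O(m^2)$. ∎

**Proof of Theorem 1.** Sections 3–5 prove the theorem for perfect graphs.

For $\mathcal A$ and $\mathcal A'$, first test whether $G$ is Berge. Next test for an antihole of length at least 5, in time $O(n^5)$ [1, Section 1]. Finally, test for a prism by Lemma 10, or for an odd prism by Theorem 2, in time $O(n^5)$. ∎

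## 7. Graphs with no pyramid

**Proof of Theorem 3.** The three problems are in NP. We reduce from 3-SAT, using a bipartite version of Bienstock's construction [12], as in [13]. Let the variables be $x_1,\dots,x_k$ and the clauses $C_1,\dots,C_t$.

*The gadget.* For each variable $x_i$, take vertices $a_i,b_i,a_i',b_i'$. For each of its two literals $\ell$, take paths
$$P_\ell=a_i\,u_{\ell,0}\cdots u_{\ell,2t}\,b_i,\qquad P'_\ell=a'_i\,u'_{\ell,0}\cdots u'_{\ell,2t}\,b'_i.$$
For each clause $C_j$, take vertices $c_j,d_j$ and a path $c_j\,v_{j,\ell}\,d_j$ for each literal $\ell\in C_j$. Add the edges $b_ia_{i+1}$, $b'_ia'_{i+1}$, $b'_kc_1$ and $d_jc_{j+1}$. Then add the following *special* edges:

- for even $h$, all edges between $\{u_{\ell,h},u'_{\ell,h}\}$ and $\{u_{\bar\ell,h},u'_{\bar\ell,h}\}$;
- the edges from $v_{j,\ell}$ to $u_{\bar\ell,2j-1}$ and $u'_{\bar\ell,2j-1}$.

The special edges form disjoint 4-cycles and two-edge paths. So we can 2-colour the vertices so that every special edge is properly coloured and $a_1,a'_1,b_k,d_t$ have the same colour. Subdivide each monochromatic edge once, and then add the edge $e=b_kd_t$.

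The resulting graph $F$ is triangle-free. A path from $a_1$ to $a_1'$ is odd exactly when it uses $e$.

A satisfying assignment gives such a path: use $P_\ell$ and $P'_\ell$ for each true literal $\ell$, and one vertex $v_{j,\ell}$ with $\ell$ true for each clause.

Conversely, take an induced path from $a_1$ to $a_1'$ that uses $e$, and follow it from both ends. From $a_i$ and $a_i'$ it reaches some $u_{\ell,0}$ and $u'_{\lambda,0}$. We have $\lambda=\ell$, since otherwise these vertices are adjacent and the path closes without using $e$. Declare $\ell$ true.

A special neighbour of $u_{\ell,h}$ or $u'_{\ell,h}$ is adjacent to both, so using it would also close the path. Hence the path follows all of $P_\ell$ and $P'_\ell$. Being induced, it avoids the even-indexed vertices of $P_{\bar\ell}$ and $P'_{\bar\ell}$. The remaining interior pieces of those two paths are dead ends.

The path therefore passes through all the variables, and then through some $v_{j,\lambda}$ for each $j$. Since it has no chords, each such $\lambda$ is true. So the formula is satisfiable.

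*The embedding.* Fix a graph $K$ of the required type (odd prism, even prism or $K_4$-configuration) whose triangles are joined by paths of length at least 3. Delete an edge of $K$ whose ends both have degree 2, and identify those ends with the vertices $a_1,a_1'$ of $F$. Call the result $G$. Its triangles are exactly those of $K$.

The apex of a pyramid is the centre of a claw, so in $G$ it would lie in $F$. The triangle of the pyramid would lie outside $F$. Only two edges leave $F$, so $G$ has no pyramid.

An induced subgraph of $G$ of the required type must contain all the triangles of $G$. Its degrees then force it to consist of all vertices outside $F$, together with a path of $F$ from $a_1$ to $a_1'$. Such a subgraph has the required type exactly when this path is odd. So $G$ contains one exactly when the formula is satisfiable. ∎

## References

1. F. Maffray, N. Trotignon. Algorithms for perfectly contractile graphs. *SIAM J. Discrete Math.* 19 (2005). arXiv:1309.0435.
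2. M. Chudnovsky, G. Cornuéjols, X. Liu, P. Seymour, K. Vušković. Recognizing Berge graphs. *Combinatorica* 25 (2005), 143–186.
3. M. Chudnovsky, A. Scott, P. Seymour, S. Spirkl. Detecting an odd hole. *J. ACM* 67 (2020). arXiv:1903.00208.
4. K.-Y. Lai, H.-I Lu, M. Thorup. Three-in-a-tree in near linear time. *STOC 2020*. arXiv:1909.07446.
5. Y.-C. Chiu, K.-Y. Lai, H.-I Lu. Improved algorithms for recognizing perfect graphs and finding shortest odd and even holes. arXiv:2207.07613.
6. M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas. The strong perfect graph theorem. *Ann. of Math.* 164 (2006), 51–229.
7. F. Le Gall, F. Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith–Winograd tensor. *SODA 2018*. arXiv:1708.05622.
8. P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494.
9. J. Nogler, A. Totschnig, V. Vassilevska Williams. Asteroidal triples and friends in (likely necessary) matrix multiplication time. arXiv:2610.22133.
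10. F. Roussel, P. Rubio. About skew partitions in minimal imperfect graphs. *J. Combin. Theory Ser. B* 83 (2001).
11. F. Maffray, N. Trotignon. A class of perfectly contractile graphs. *J. Combin. Theory Ser. B* 96 (2006). arXiv:1309.0438.
12. D. Bienstock. On the complexity of testing for odd holes and induced odd paths. *Discrete Math.* 90 (1991), 85–92. Corrigendum, 102 (1992), 109.
13. E. Diot, S. Tavenas, N. Trotignon. Detecting wheels. arXiv:1308.6433.
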